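\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQbar}{\overline{\IQ}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The Optimal Constant in the Quasi-equivalence of Heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be an irreducible polynomial over $\IQbar$ with partial degrees $p,q\ge1$ and normalized height $m(P)$. We prove that the algebraic solutions of $P(x,y)=0$ satisfy
$|(p\,h(x))^{1/2}-(q\,h(y))^{1/2}|\le(1+\epsilon)m(P)^{1/2}$,
up to a number of exceptions that is polynomially bounded in $pq/\epsilon$. The constant $m(P)^{1/2}$ is optimal for every $P$. We also find the exact constant for solutions of large height, and we sharpen Habegger's explicit bound for all solutions.
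\end{abstract}
\maketitle

\section{Introduction}

Let $P\in\IQbar[X,Y]$ be irreducible, with $p=\deg_XP\ge1$ and $q=\deg_YP\ge1$. A \emph{zero} of $P$ will mean a pair $(x,y)\in\IQbar^2$ with $P(x,y)=0$. N\'eron \cite{Neron} showed that the absolute logarithmic Weil heights of the coordinates of a zero are quasi-equivalent, that is,
\begin{equation}\label{neron}
\left|\frac{h(x)}q-\frac{h(y)}p\right|\le c(P)\max\left\{\frac{h(x)}q,\frac{h(y)}p\right\}^{1/2}.
\end{equation}
Habegger \cite[Theorem 1]{Hab} proved that one may take
\begin{equation}\label{hab}
c(P)=5\bigl(\log(2^{\min\{p,q\}}(p+1)(q+1))+h_p(P)\bigr)^{1/2},
\end{equation}
where $h_p(P)$ is the projective height of the coefficient vector.

We will determine the sharp form of this estimate. It compares the square roots of the two heights, and it involves the normalized height $m(P)$ defined in Section \ref{sec:heights}. If the coefficients of $P$ are coprime integers, then $m(P)$ is the logarithmic Mahler measure. In general $0\le m(P)\le h_p(P)+\frac12\log((p+1)(q+1))$.

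\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $P,p,q$ be as above and $0<\epsilon\le1$. Then all but at most $c\,(pq)^5\epsilon^{-6}\log^3(2pq/\epsilon)$ zeros of $P$ satisfy
\begin{equation}\label{triangle}
\left|\sqrt{\frac{h(x)}q}-\sqrt{\frac{h(y)}p}\right|\le(1+\epsilon)\sqrt{\frac{m(P)}{pq}}.
\end{equation}
For every $P$ there is a sequence of distinct zeros along which the left-hand side tends to $\sqrt{m(P)/(pq)}$.
\end{theorem}

The bound for the number of exceptions involves neither the height of $P$ nor any number field.

\begin{corollary}\label{cor}
Outside the same set of exceptions, \eqref{neron} holds with
$c(P)=2(1+\epsilon)\sqrt{m(P)/(pq)}$.
\end{corollary}

This gains a factor $\sqrt{pq}$ on \eqref{hab}. Other explicit versions of \eqref{neron}, weaker than \eqref{hab}, are due to Abouzaid \cite{Abou} and Bartolome \cite{Bart}. Fowler \cite[Remark 3.2]{Fowler} recently pointed out that the exponent $1/2$ of the height of $P$ cannot be lowered. On $\IP^1$, Fili \cite{Fili} showed that the square root of the Arakelov--Zhang pairing obeys the triangle inequality, and DeMarco, Krieger, and Ye \cite{DKY} used this to count small points uniformly. Inequality \eqref{triangle} is a triangle inequality of the same kind, in any genus and for points of any height.

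For zeros of large height we can also compute the exact constant. Let $C$ be the smooth projective model of $P=0$ and $J$ its Jacobian. Let $\hat h$ be the N\'eron--Tate height attached to a symmetric theta divisor. The polar divisors of $X$ and $Y$ define a class
$N=\frac1q(X)_\infty-\frac1p(Y)_\infty$ in $J(\IQbar)\otimes\IQ$.

\begin{theorem}\label{large}
As $(x,y)$ runs over the zeros of $P$ and $h(x)\to\infty$, the upper and lower limits of $\sqrt{h(y)/p}-\sqrt{h(x)/q}$ are $\hat h(N)^{1/2}$ and $-\hat h(N)^{1/2}$.
\end{theorem}

If no exceptions are allowed, then the factor $\sqrt{pq}$ is necessarily lost. The next theorem covers every zero.

\begin{theorem}\label{all}
Every zero of $P$ satisfies
\[
\left(\frac{h(x)}q-\frac{h(y)}p\right)^2\le\bigl(2m(P)+\max\{7,\log p,\log q\}\bigr)\left(\frac{h(x)}q+\frac{h(y)}p\right).
\]
The coefficient $2$ cannot be replaced by a smaller absolute constant, even if the maximum is replaced by an arbitrary function of $p$ and $q$.
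\end{theorem}

In particular, \eqref{neron} always holds with $c(P)=2(\log((p+1)(q+1))+h_p(P)+3)^{1/2}$, which is less than \eqref{hab} for all $P$.

Here is an outline of the proof of Theorem \ref{main}. In Section \ref{sec:hodge} we spread a zero over a small circle at each place, as Favre and Rivera-Letelier \cite{FRL} do on $\IP^1$, and apply the arithmetic Hodge Index Theorem. This bounds the number of exceptions of comparable height, in the spirit of Mumford \cite{Mum}. Exceptions of very different heights require the method of Vojta \cite{Vojta}. His inequality for two points is too weak by a power of the genus, so we work on a high power of $C$, as do Faltings \cite{Fal91} and R\'emond \cite{Rem}. The sharp constant comes from Section \ref{sec:morse}, where the curvature of a Vojta divisor is viewed as a sum of independent random matrices. A probabilistic use of Morse inequalities goes back to Demailly \cite{Dem11}, in the setting of jet differentials. We then obtain a small section as in Yuan's variant \cite{Yuan25} of Vojta's proof. In Section \ref{sec:mult} we bound its multiplicity by taking a norm and applying Roth's Lemma, following Bombieri \cite{Bom}. The proofs are completed in Section \ref{sec:proof}.

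Our method counts the exceptions to \eqref{triangle} but does not bound their heights. In Section \ref{sec:exc} we show that their number can be of order $pq\,\epsilon^{-2}/\log(1/\epsilon)$; we do not know the optimal exponents. We also explain there why Theorem \ref{large} contains the Mordell Conjecture.

\section{Heights and Intersection Numbers}\label{sec:heights}

We work over a number field $K$ without real places, and enlarge it whenever necessary so that all objects at hand are defined over it. For a place $v$, the absolute value $|\cdot|_v$ extends the usual one on $\IQ_v$, and $\kappa_v=[K_v:\IQ_v]/[K:\IQ]$. The constants implied by $\ll$ and $\gg$ are absolute.

Let $F$ be a non-zero polynomial over $K$ with partial degrees at most $r_1,\dots,r_n$. Let $M_v(F)$ be its Gauss norm if $v$ is finite and its Mahler measure if $v$ is infinite. We put
\[
m(F)=\sum_v\kappa_v\log M_v(F).
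\]
At an infinite place, the absolute values of the coefficients of $F$ add up to at most $2^{r_1+\cdots+r_n}M_v(F)$. If $n=1$, then $m(F)$ is the sum of the heights of the roots. See \cite[Section 1.6]{BG}.

We use Zhang's adelic line bundles \cite{Zhang}; the survey \cite{CL} is a convenient reference. They are always integrable, they are written additively, and rational multiples are allowed. We call one \emph{nef} if its metrics are uniform limits of those of nef hermitian models. Heights and intersection numbers are divided by $[K:\IQ]$. On a variety of dimension $n$, a non-zero rational section $\sigma$ of $L_0$ gives the formula \cite{CLT}
\begin{equation}\label{induction}
\bar L_0\cdots\bar L_n=(\bar L_1\cdots\bar L_n\mid\dv\sigma)-\sum_v\kappa_v\int\log\|\sigma\|_v\,c_1(\bar L_1)_v\cdots c_1(\bar L_n)_v.
\end{equation}
Let $\bar H$ be $\mathcal O(1)$ on $\IP^1$ with the metrics $\|1\|_v(t)=\max\{1,|t|_v\}^{-1}$. It is nef and $\bar H^2=0$. If $\bar H_i$ are its pull-backs to $(\IP^1)^n$ and $F$ is multihomogeneous, then \eqref{induction} yields
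\begin{equation}\label{mahler}
(\bar H_1\cdots\bar H_n\mid\dv F)=m(F).
\end{equation}

From now on $P$ is fixed and
\[
d=pq,\qquad m=m(P),\qquad\mu=m/d,\qquad E=d(m+1).
\]
A zero is \emph{regular} if the partial derivatives $P_X,P_Y$ do not both vanish there; we regard it as a point of $C$. The genus $g$ of $C$ and the number of non-regular zeros are at most $(p-1)(q-1)<d$. The functions $X$ and $Y$ on $C$ have degrees $q$ and $p$. We put
\[
\bar\xi=\tfrac1qX^*\bar H,\qquad\bar\eta=\tfrac1pY^*\bar H.
\]
These are nef of degree $1$, with height functions $a(z)=h(X(z))/q$ and $b(z)=h(Y(z))/p$. By \eqref{mahler},
\begin{equation}\label{products}
\bar\xi^2=\bar\eta^2=0,\qquad\bar\xi\cdot\bar\eta=\mu.
\end{equation}
We represent $\xi$ by a line bundle of degree $1$ and define $\iota\colon C\to J$ by $\iota(z)=z-\xi$. Note that $N=\xi-\eta$. On $J(\IQbar)\otimes\mathbb R$ we use the inner product $\langle\cdot,\cdot\rangle$ with norm $|w|^2=2\hat h(w)$.

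We need four known results.

\smallskip\noindent
(A) \emph{The Hodge Index Theorem} of Faltings and Hriljac; see \cite[Section 3.4]{CL}. The form $-\bar L\cdot\bar M$ is positive semidefinite on adelic line bundles of degree $0$ on $C$. We write $\|\bar L\|^2=-\bar L^2$; then $|L|\le\|\bar L\|$. Each $L$ of degree $0$ has a \emph{flat} metric, one with $c_1(\bar L)_v=0$ for all $v$. For such a metric, $-\bar L\cdot\bar M=\langle L,M\rangle$ whenever $\deg M=0$.

\smallskip\noindent
(B) \emph{Zhang's inequality} \cite[Theorem 1.10]{Zhang}. If $\bar L$ is semipositive of degree $1$ on $C$, then $\inf_{C(\IQbar)}h_{\bar L}\le\bar L^2/2$.

\smallskip\noindent
(C) \emph{Equidistribution} \cite{Yuan08}, \cite[Theorem 3.3.3]{CL}. On a projective variety of dimension $n$, let $\bar L$ be nef with $L$ ample. Let $(w_j)$ be a generic sequence of points with $h_{\bar L}(w_j)=0$. Then $h_{\bar M}(w_j)\to\bar L^n\bar M/L^n$ for every $\bar M$, and the Galois orbits of the $w_j$ equidistribute for $c_1(\bar L)_v^n/L^n$ at every $v$.

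\smallskip\noindent
(D) \emph{Small sections.} On a projective variety of dimension $n$, let $\bar L,\bar M$ be nef. Suppose $h^0(k(L-M))\ge(\beta+o(1))k^n/n!$ with $\beta>0$. Then for every $\gamma>0$ there are $k\ge1$ and a non-zero section $\sigma$ of $k(L-M)$ with
\[
\Sigma(\sigma):=\sum_v\kappa_v\log\|\sigma\|_{v,\sup}\le k\bigl(\bar L^n\bar M/\beta+\gamma\bigr).
\]
Indeed, for ample hermitian models, Yuan \cite[Theorem 2.2]{Yuan08} bounds the normalized arithmetic Euler characteristic of $k(\bar L-\bar M)$ from below by $(\bar L^{n+1}-(n+1)\bar L^n\bar M+o(1))k^{n+1}/(n+1)!$. As $\bar L^{n+1}\ge0$, Minkowski's Theorem gives the claim. The nef case follows by adding a small ample class to both bundles and approximating the metrics uniformly.

\section{Estimates using the Hodge Index Theorem}\label{sec:hodge}

The differential $\omega=dX/P_Y=-dY/P_X$ is regular and non-zero at each regular zero.

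\begin{lemma}\label{disc}
Let $z=(x,y)$ be a regular zero. For each $v$ there are a $v$-adic analytic neighborhood $U_v$ of $z$ in $C$ and an isomorphism $u_v$ from $U_v$ to the open unit disc, with $u_v(z)=0$ and the following properties.
\begin{enumerate}
\item[(i)] The number $\varrho(z)=\sum_v\kappa_v\log|(du_v/\omega)(z)|_v$ satisfies
\[
\varrho(z)\le(d-2q)a(z)+(d-2p)b(z)+m+6.1d.
\]
\item[(ii)] Each of $X^*\bar H$ and $Y^*\bar H$ has a frame on $U_v$ whose logarithmic norm is constant if $v$ is finite, and differs from its value at $z$ by at most $|u_v|/10$ if $v$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $v$. If $|x|_v>1$ we replace $X$ by $1/X$ and $P$ by $X^pP(1/X,Y)$, and we do likewise for $Y$. We mark the resulting objects with a prime. Then $|x'|_v,|y'|_v\le1$, the polynomials $P'$ and $P$ have the same coefficients, and
\begin{equation}\label{chart}
|(\omega'/\omega)(z)|_v=\max\{1,|x|_v\}^{p-2}\max\{1,|y|_v\}^{q-2}.
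\end{equation}
For finite $v$, let $W$ be a coefficient of $P$ of maximal absolute value and put $Q(S,T)=P'(x'+S,y'+T)/W$. For infinite $v$, put
\[
W=e\,2^{p+q}M_v(P),\qquad Q(S,T)=P'\Bigl(x'+\frac S{2p},\,y'+\frac T{2q}\Bigr)\Big/W.
\]
In the second case $|Q|\le1$ on the unit bidisc, since $(1+\frac1{2p})^p(1+\frac1{2q})^q\le e$. So in both cases the coefficients of $Q$ have absolute value at most $1$. By symmetry we may assume that $\beta=Q_T(0,0)$ satisfies $|\beta|_v\ge|Q_S(0,0)|_v$. Then $\beta\ne0$ and
\[
\beta^{-2}Q(\beta s,\beta t)=t+c_{10}s+\sum_{i+j\ge2}c_{ij}s^it^j,\qquad|c_{ij}|_v\le1.
\]

Let $v$ be finite. By the Implicit Function Theorem, the zero set in $|s|,|t|<1$ is the graph of a power series $t(s)$ with $|t(s)|\le|s|$. We take this graph as $U_v$ and put $u_v=s$. Then $(du_v/\omega')(z)=W$, and $|X'|,|Y'|\le1$ on $U_v$.

Let $v$ be infinite. If $|s|<1/10$ and $|t|=1/5$, the terms other than $t$ contribute at most $(0.9\cdot0.8)^{-1}-1.2<1/5$. By Rouch\'e's Theorem, the zero set in $|s|<1/10$, $|t|<1/5$ is again a graph over $s$. We take it as $U_v$ and put $u_v=10s$. Then $(du_v/\omega')(z)=40dW$. Schwarz's Lemma gives $|s|,|t|\le|u_v|/5$, so $|X'-x'|,|Y'-y'|\le|u_v|/10$.

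Part (i) follows from \eqref{chart} and $(p+q)\log2+\log(40ed)\le6.1d$. For (ii) we take the frames with norms $\max\{1,|X'|\}^{-1}$ and $\max\{1,|Y'|\}^{-1}$ and use that $\log^+|\cdot|$ is $1$-Lipschitz on $\IC$.
\end{proof}

Let $0<r<1$. Put $r_v=r$ for infinite $v$ and $r_v=1$ for finite $v$. Define $G_v=\log^+(r_v/|u_v|)$ on $U_v$ and $G_v=0$ elsewhere. We let $\bar z$ be $\mathcal O(z)$ with the metrics $-\log\|1\|_v=G_v$. At a finite place $G_v=\log^+(1/\max\{|s|,|t|\})$ comes from a model, and $U_v$ is the residue disc of $z$ for almost all $v$. So $\bar z$ is an adelic line bundle. Its curvature is the uniform probability measure on $|u_v|=r$ for infinite $v$, and the Dirac mass at the Berkovich boundary point of $U_v$ for finite $v$.

\begin{lemma}\label{inter}
Let $z\ne z'$ be regular zeros. Then $\bar z^2=-\varrho(z)+\log r$ and $\bar z\cdot\bar z'\ge0$. The integrals of $G_v$ against $c_1(\bar\xi)_v$ and $c_1(\bar\eta)_v$ vanish for finite $v$ and lie in $[0,r/10]$ for infinite $v$. Moreover, $\bar z\cdot\bar\xi-a(z)$ and $\bar z\cdot\bar\eta-b(z)$ lie in $[0,r/10]$.
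\end{lemma}

\begin{proof}
We apply \eqref{induction} to the section $1$ of $\mathcal O(z)$. As $G_v$ vanishes on the support of $c_1(\bar z)_v$, we get $\bar z^2=h_{\bar z}(z)$. The fiber of $\mathcal O(z)$ at $z$ is the tangent line, and the vector dual to $\omega$ has norm $|(du_v/\omega)(z)|_v/r_v$. This proves the first formula. We have $\bar z\cdot\bar z'\ge0$ because all Green functions and measures involved are non-negative. The claim on the integrals follows from Lemma \ref{disc}(ii) and Jensen's Formula, and it implies the last assertion by \eqref{induction}.
\end{proof}

\begin{lemma}\label{regular}
At a regular zero $z$ we have $(a-b)^2\le(2m+7)(a+b)$.
\end{lemma}

\begin{proof}
We may assume $a+b\ge|a-b|>2m+7$. Put $\bar Z=\bar z-(\bar\xi+\bar\eta)/2$. By \eqref{products} and Lemma \ref{inter}, the number $\bar Z\cdot(\bar\eta-\bar\xi)$ differs from $b-a$ by at most $0.1$, and
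\[
\|\bar Z\|^2\le\varrho(z)-\log r+a+b+0.2\le d(a+b+6.3)-\log r.
\]
Here we used Lemma \ref{disc}(i) and $m\le a+b$. Since $\|\bar\eta-\bar\xi\|^2=2m/d$, the Cauchy--Schwarz inequality and $r\to1$ give $(|a-b|-0.1)^2\le2m(a+b+6.3)$. Hence
\[
(a-b)^2\le2m(a+b)+12.6m+0.2|a-b|\le(2m+6.5)(a+b).\qedhere
\]
\end{proof}

The lemma implies $|\sqrt a-\sqrt b|\le\sqrt{2m+7}$, so $b\le2a+4m+14$. For regular zeros $z$ and $w$ we deduce
\begin{gather}
\varrho(z)\le3d\,a(z)+21E,\label{rho}\\
|\iota(w)|^2\le\|\bar w-\bar\xi\|^2\le22E\qquad\text{if $a(w)=0$ and $r=1/2$.}\label{smallw}
\end{gather}

\begin{lemma}\label{singular}
Let $(x,y)$ be a zero. If $P_X(x,y)=0$, then $h(y)/p\le2m+\log p$. If $P_Y(x,y)=0$, then $h(x)/q\le2m+\log q$.
\end{lemma}

\begin{proof}
It suffices to prove the first claim. The resultant $R(Y)$ of $P$ and $P_X$ with respect to $X$ is non-zero and vanishes at $y$. For $f\in\IC[X]$ of degree $p$, Mahler's discriminant inequality \cite{Mahler} gives $|\mathrm{Res}(f,f')|\le p^pM(f)^{2p-1}$. We integrate its logarithm over $|Y|=1$. At finite places $M_v(R)\le M_v(P)^{2p-1}$. Thus $h(y)\le m(R)\le(2p-1)m+p\log p$.
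\end{proof}

Next we compare $b-a$ with a linear form on the Jacobian, uniformly in $P$. Give $N$ a flat metric and write
\[
\bar\eta-\bar\xi=-\bar N+\bar\phi,
\]
where $\bar\phi$ is the trivial bundle with $-\log\|1\|_v=\phi_v$. The $\phi_v$ are continuous and almost all are zero. We scale the metrics of $\bar N$ so that $\int\phi_v\,c_1(\bar\xi)_v=0$ for all $v$. Then $\bar\phi\cdot\bar\xi=\bar\phi\cdot\bar N=0$, and (A) gives
\begin{equation}\label{flat}
\bar N\cdot\bar\xi=-\mu,\qquad h_{\bar N}(z)=-\mu-\langle N,\iota(z)\rangle,\qquad|N|^2+\|\bar\phi\|^2=2\mu.
\end{equation}
For the middle equation, note that $h_{\bar N}(z)$ is the product of $\bar N$ with $\mathcal O(z)$, whatever metric the latter carries.

\begin{lemma}\label{linear}
For $z\in C(\IQbar)$ we have $b(z)-a(z)=\mu+\langle N,\iota(z)\rangle+h_{\bar\phi}(z)$. The function $h_{\bar\phi}$ is bounded, and $h_{\bar\phi}\le8E$.
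\end{lemma}

\begin{proof}
Only the last inequality needs proof. Put $I_v=\int|\phi_v|\,c_1(\bar\xi)_v$, and recall that $dd^c\phi_v=c_1(\bar\eta)_v-c_1(\bar\xi)_v$.

If $v$ is finite, then $c_1(\bar\xi)_v$ consists of finitely many atoms, each of mass at least $1/q$. Away from them $\phi_v$ is subharmonic, so its maximum is attained at one of them. Thus $\max\phi_v\le qI_v$.

If $v$ is infinite, put $\psi(t)=\max_{X(z)=t}\phi_v(z)$. This function is continuous on $\IP^1(\IC)$, and $q\psi+\log^+|t|$ is subharmonic on $\IC$. The Riesz representation gives a probability measure $\nu$ and a constant $c_0$ with
\[
q\psi(t)=c_0+\int\log\frac{|t-t'|}{\max\{1,|t|\}\max\{1,|t'|\}}\,d\nu(t')\le c_0+\log2.
\]
By Jensen's Formula $c_0/q$ is the mean of $\psi$ on the unit circle, which is at most $qI_v$. Thus $\max\phi_v\le qI_v+\log2$.

It remains to show $\sum_v\kappa_vI_v\le7(m+1)$. Let $w$ be a regular zero with $a(w)=0$, take $r=1/2$, and work over $K(w)$. At each place choose $\phi'_v=\pm\phi_v$ with $\phi'_v(w)\ge0$. Then $\bar\phi'\cdot\bar\xi=0$ and $\|\bar\phi'\|^2=\|\bar\phi\|^2\le2\mu$. By \eqref{induction}, Lemma \ref{inter}, and \eqref{smallw},
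\[
\sum_v\kappa_v|\phi_v(w)|\le\bar\phi'\cdot(\bar w-\bar\xi)+\frac1{20}\le\sqrt{44\mu E}+\frac1{20}\le7(m+1).
\]
Now let $w$ run through distinct regular zeros for which $X(w)$ is a root of unity. By (C), the left-hand side tends to $\sum_v\kappa_vI_v$.
\end{proof}

Suppose $\mu>0$ and $0<\epsilon\le1$. We call a regular zero \emph{exceptional} if $\sqrt b>\sqrt a+(1+\epsilon)\sqrt\mu$. Such a zero satisfies
\begin{equation}\label{exc}
b-a-\mu>2(1+\epsilon)\sqrt{\mu a}+2\epsilon\mu.
\end{equation}

\begin{lemma}\label{gap}
Put $T_0=\epsilon^2\mu/16$ and $r=\min\{1/2,T_0\}$. For $T>0$ and $\Lambda\ge2$, the number of exceptional zeros with $T\le a+T_0\le\Lambda T$ is
\[
\ll\frac{d\log\Lambda}{\epsilon^2}+\frac{E+\log(1/r)}{\epsilon^2T}.
\]
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_k$ be distinct exceptional zeros with $T\le a+T_0\le(1+\epsilon)T$. As $\sqrt a\ge\sqrt T-\epsilon\sqrt\mu/4$, inequality \eqref{exc} gives $b-a-\mu>2(1+\epsilon)\sqrt{\mu T}+\epsilon\mu$ at each of them. Put $\bar Z=\frac1k\sum_i\bar z_i-\bar\xi$. Since $r\le T_0\le\epsilon\mu$, Lemma \ref{inter} and \eqref{rho} yield
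\[
\bar Z\cdot(\bar\eta-\bar\xi)\ge2(1+\epsilon)\sqrt{\mu T},\qquad
\|\bar Z\|^2\le2(1+\epsilon)T+\frac{6dT+21E+\log(1/r)}k.
\]
By Cauchy--Schwarz, the first inequality forces $\|\bar Z\|^2\ge2(1+\epsilon)^2T$. Therefore
\[
k\le\frac{6dT+21E+\log(1/r)}{2\epsilon T}.
\]
We replace $T$ by $(1+\epsilon)^jT$ and sum over $0\le j\le2\epsilon^{-1}\log\Lambda$.
\end{proof}

\section{Construction using the Morse Inequalities}\label{sec:morse}

In this section and the next we assume $g\ge1$, so $d\ge2$. Fix an integer $\ell\ge2$ and put
\begin{equation}\label{param}
\delta=1/\ell,\qquad n=3d^2\ell^2\lceil\log(8\ell)\rceil,\qquad\lambda=(1+2\delta)n,\qquad\Gamma=8n^4d^n.
\end{equation}
Let $s_1\ge\dots\ge s_n$ be positive integers, and define $f\colon C^n\to J$ by $f(w)=\sum_is_i\iota(w_i)$. Let $\bar\Theta$ be the bundle of a symmetric theta divisor with its canonical metrics, and let $\bar\xi_i$ be the pull-back of $\bar\xi$ from the $i$-th factor. We set
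\[
\bar A=\sum_is_i^2\bar\xi_i,\qquad\bar B=f^*\bar\Theta,\qquad\bar V=\lambda\bar A-\bar B.
\]
Both $\bar A$ and $\bar B$ are nef, $A$ is ample, and $h_{\bar B}(w)=\frac12|f(w)|^2$.

\begin{lemma}\label{volume}
We have $h^0(kV)\ge(d^{-n}\lambda^nA^n+o(1))k^n/n!$ as $k\to\infty$.
\end{lemma}

\begin{proof}
We work over $\IC$. Let $\omega_1,\dots,\omega_g$ be a basis of holomorphic differentials, orthonormal for $\frac{\sqrt{-1}}2\int\omega_j\wedge\bar\omega_{j'}$. Then $\nu=\frac{\sqrt{-1}}{2g}\sum_j\omega_j\wedge\bar\omega_j$ is a positive volume form of mass $1$. The classes of $A$ and $B$ are represented by
\[
\alpha=\sum_is_i^2\,\mathrm{pr}_i^*\nu,\qquad
\alpha'=\frac{\sqrt{-1}}2\sum_j\Omega_j\wedge\bar\Omega_j,\quad\text{where }\Omega_j=\sum_is_i\,\mathrm{pr}_i^*\omega_j.
\]
At $w\in C^n$, let $e_i$ be a tangent vector at $w_i$ of length $1$ for $\nu$, and put $\mathbf v_i=(\omega_j(e_i))_j\in\IC^g$. The vectors $e_i/s_i$ are orthonormal for $\alpha$. In this basis $\alpha'$ is the Gram matrix of the $\mathbf v_i$, so its non-zero eigenvalues are those of the $g\times g$ matrix $S=\sum_i\mathbf v_i\mathbf v_i^*$. Hence
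\[
(\lambda\alpha-\alpha')^n=\lambda^nA^n\det(I-S/\lambda)\,\nu^{\otimes n}.
\]
Demailly's Morse inequality \cite{Dem85} states that $\liminf n!\,h^0(kV)/k^n$ is at least the integral of this form over the set where $\lambda\alpha-\alpha'$ has at most one negative eigenvalue.

For the probability measure $\nu^{\otimes n}$, the matrices $\mathbf v_i\mathbf v_i^*$ are independent and positive semidefinite, with norm $g$ and mean $I$. Let $\Pi$ be the probability that $S$ has an eigenvalue at least $(1+\delta)n$. The matrix Chernoff inequality \cite[Theorem 1.1]{Tropp} gives
\[
\Pi\le g\Bigl(\frac{e^\delta}{(1+\delta)^{1+\delta}}\Bigr)^{n/g}\le g\exp\Bigl(-\frac{\delta^2n}{3g}\Bigr)\le g(\delta/8)^g.
\]
Outside this event, $\lambda\alpha-\alpha'$ is positive and $\det(I-S/\lambda)\ge(\delta/2)^g$. Wherever there is at most one negative eigenvalue, the determinant is at least $-g$, because $S$ has trace $ng\le\lambda g$. So the integral, divided by $\lambda^nA^n$, is at least
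\[
(\delta/2)^g-(g+1)\Pi\ge\tfrac12(\delta/2)^g\ge(2\ell)^{-d}\ge d^{-n}.
\]
Here we used $2g(g+1)\le4^g$, $g<d$, and $(2\ell)^d\le2^{\ell d}\le2^n$.
\end{proof}

\begin{lemma}\label{section}
There are a positive multiple $k$ of $q$ and a non-zero section $\sigma$ of $kV$ with $\Sigma(\sigma)\le12k\,d^nn^2s_1^2E$.
\end{lemma}

\begin{proof}
The points of $C^n$ whose coordinates are regular zeros with $a=0$ are Zariski dense, so they contain a generic sequence. At such points $h_{\bar A}=0$, and $h_{\bar B}\le11n^2s_1^2E$ by \eqref{smallw}. By (C) we get $\bar A^n\bar B/A^n\le11n^2s_1^2E$. We apply (D) to $\lambda\bar A$ and $\bar B$, using Lemma \ref{volume}, and raise the resulting section to the $q$-th power.
\end{proof}

\section{Multiplicity Estimates}\label{sec:mult}

Let $\sigma$ be as in Lemma \ref{section}, and let $z=(z_1,\dots,z_n)$ be a tuple of regular zeros. Write $a_i=a(z_i)$. We order multi-indices $j$ first by their weight $\sum_ij_i/s_i^2$ and then lexicographically. Expand $\sigma$ at $z$ using a frame and a local parameter on each factor, and let $j$ be the least index that occurs. The index $j$ does not depend on these choices. Neither does the leading term, which we write as
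\[
\sigma_0\otimes\omega(z_1)^{j_1}\otimes\cdots\otimes\omega(z_n)^{j_n}
\]
with $\sigma_0\ne0$ in the fiber of $kV$ at $z$. Leading terms are multiplicative.

\begin{lemma}\label{cauchy}
We have $-k\,h_{\bar V}(z)\le\Sigma(\sigma)+\sum_ij_i\varrho(z_i)+2kn^2s_1^2$.
\end{lemma}

\begin{proof}
Fix $v$ and $\gamma>0$. By Tate's limit process, the metric of $\bar B$ is a uniform limit of roots of metrics $|\cdot|/\max_i|\tau_i|$, where the $\tau_i$ are global sections generating a multiple of $B$. Choosing a $\tau_i$ that attains the maximum at $z$, we find $l\ge1$ and a section $\tau$ of $klB$ with
\[
0<\|\tau\|_{v,\sup}\le e^{l\gamma}\|\tau(z)\|_v.
\]
Now $\sigma^l\tau$ is a section of $kl\lambda A$. Let $u_{i,v}$ be the coordinate of Lemma \ref{disc} at $z_i$. On the product of the discs, $kl\lambda A$ has a frame whose logarithmic norm differs from its value at $z$ by at most $klc_v$. Here $c_v=0$ for finite $v$, and $c_v=2n^2s_1^2\ge\lambda\sum_is_i^2$ for infinite $v$. Cauchy's inequality for the leading coefficient of $\sigma^l\tau$ gives
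\[
\|\sigma_0\|_v^l\,\|\tau(z)\|_v\le e^{klc_v}\|\sigma\|_{v,\sup}^l\|\tau\|_{v,\sup}\prod_i|(du_{i,v}/\omega)(z_i)|_v^{lj_i}.
\]
We take logarithms, divide by $l$, and let $\gamma\to0$ to get
\[
\log\|\sigma_0\|_v\le kc_v+\log\|\sigma\|_{v,\sup}+\sum_ij_i\log|(du_{i,v}/\omega)(z_i)|_v.
\]
The lemma follows since $\sum_v\kappa_v\log\|\sigma_0\|_v=-k\,h_{\bar V}(z)$.
\end{proof}

We will use Evertse's form of Roth's Lemma \cite[Theorem 3]{Ev}. Let $F\ne0$ be a multihomogeneous polynomial on $(\IP^1)^n$ over $\IQbar$ of multidegree $(r_1,\dots,r_n)$. Let $h_2(F)$ be its projective height with Euclidean norms at the infinite places. Suppose that $0<\vartheta\le1$ and $x_1,\dots,x_n\in\IQbar$ satisfy, for all relevant $i$,
\begin{equation}\label{roth}
\frac{r_i}{r_{i+1}}\ge\frac{2n^3}\vartheta,\qquad r_ih(x_i)>\Bigl(\frac{3n^3}\vartheta\Bigr)^n\bigl(r_1+\dots+r_n+h_2(F)\bigr).
\end{equation}
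Then the Taylor expansion of $F$ at $(x_1,\dots,x_n)$ contains a monomial whose index $j'$ satisfies $\sum_ij'_i/r_i<\vartheta$.

\begin{lemma}\label{index}
Suppose that
\begin{equation}\label{spaced}
a_1\ge\Gamma^{n+1}E\qquad\text{and}\qquad a_{i+1}\ge\Gamma a_i\quad(1\le i<n),
\end{equation}
and that all $s_i^2a_i$ lie in an interval $[R,2R]$. Then $\sum_ij_i/s_i^2\le k$.
\end{lemma}

\begin{proof}
Let $\pi\colon C^n\to(\IP^1)^n$ be given by $X$ on each factor. Put $D=\dv\sigma$ and write $\pi_*D=\dv F$. The preimage of a general line in the $i$-th direction consists of $q^{n-1}$ copies of $C$, and $V$ has degree $(\lambda-g)s_i^2$ on each. So $F$ has multidegree $r_i=kq^{n-1}(\lambda-g)s_i^2$.

We have $\bar A\bar\xi_1\cdots\bar\xi_n=0$ by the projection formula and $\bar B\bar\xi_1\cdots\bar\xi_n\ge0$ by nefness. Hence \eqref{mahler} and \eqref{induction} give
\[
m(F)=q^n(\bar\xi_1\cdots\bar\xi_n\mid D)\le q^n\Sigma(\sigma).
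\]
As $h_2(F)\le m(F)+\sum_ir_i\log2$, Lemma \ref{section} implies
\[
r_1+\dots+r_n+h_2(F)\le(2n+12d^{n+1}n^2E)r_1<\tfrac12\Gamma Er_1.
\]
Put $\vartheta=1/(2nd^n)$, so that $\Gamma=4n^3/\vartheta$, and put $x_i=X(z_i)$. By hypothesis,
\[
r_i/r_{i+1}\ge\Gamma/2,\qquad r_ih(x_i)\ge r_ia_i\ge\tfrac12r_1a_1\ge\tfrac12\Gamma^{n+1}Er_1.
\]
So \eqref{roth} holds, and we obtain an index $j'$ with $\sum_ij'_i/s_i^2<\vartheta kq^{n-1}\lambda\le k$.

Lemma \ref{singular} shows that $P_Y(z_i)\ne0$, so $X-x_i$ is a local parameter at $z_i$. Since $\pi^*\pi_*D-D$ is effective, a local equation of $D$ divides $F\circ\pi$. The weight of $j$ is therefore at most that of $j'$.
\end{proof}

\begin{lemma}\label{vojta}
If regular zeros $z_1,\dots,z_n$ satisfy \eqref{spaced}, then
\[
\left|\frac1n\sum_{i=1}^n\frac{\iota(z_i)}{\sqrt{2a_i}}\right|\le1+\delta.
\]
\end{lemma}

\begin{proof}
Take $s_i=\lceil\sqrt{R/a_i}\,\rceil$ with $R$ so large that $s_i^2a_i\le2R$ for all $i$. By \eqref{rho} we have $\varrho(z_i)\le4da_i$, so Lemma \ref{index} gives $\sum_ij_i\varrho(z_i)\le8kdR$. By Lemma \ref{section},
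\[
\Sigma(\sigma)+2kn^2s_1^2\le k\Gamma Es_1^2\le ka_1s_1^2\le2kR.
\]
Lemma \ref{cauchy} now yields
\[
\frac12\Bigl|\sum_is_i\iota(z_i)\Bigr|^2\le\lambda\sum_is_i^2a_i+(8d+2)R.
\]
We divide by $R$ and let $R\to\infty$. The right-hand side tends to $(1+2\delta)n^2+8d+2$, which is at most $(1+\delta)^2n^2$.
\end{proof}

\section{Completion of Proof}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a sequence of distinct regular zeros for which $x$ is a root of unity. Along it $a=0$, and $b\to\mu$ by (C) and \eqref{products}. This proves the last assertion.

Suppose $P$ is a scalar multiple of $X^p-\alpha Y^q$ or of $X^pY^q-\alpha$. Then $m=h(\alpha)$ and $|ph(x)-qh(y)|\le m$, so \eqref{triangle} has no exceptions.

Otherwise, $P=0$ is not a translate of a subtorus of $\mathbb G_m^2$. A weak form of a theorem of Amoroso and David \cite{AD} says that the essential minimum of $h(x)+h(y)$ on such a curve is $\gg(\deg P)^{-2}$. By the first paragraph and symmetry, this essential minimum is at most $m/\max\{p,q\}$. Hence $m\gg1/d$, and so
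\begin{equation}\label{lower}
\mu\gg d^{-2},\qquad E/\mu\ll d^3.
\end{equation}
There are fewer than $d$ non-regular zeros, and we may exchange $X$ and $Y$. So it suffices to count the exceptional zeros.

Put $\ell=\lceil2/\epsilon\rceil$ and $L=\log(2d/\epsilon)$, and define $\delta,n,\Gamma$ by \eqref{param}. Then $\delta\le\epsilon/2$, $n\ll d^2\epsilon^{-2}L$, and $\log\Gamma\ll nL$. With $T_0$ and $r$ as in Lemma \ref{gap}, we have $\log(1/r)\ll L$. Set
\[
T_1=\max\{\Gamma^{n+1}E,\ 64E^2/(\epsilon^2\mu)\}.
\]
By \eqref{lower} we have $\log(1+T_1/T_0)\ll n^2L$. Lemma \ref{gap} with $T=T_0$ shows that the number of exceptional zeros with $a\le T_1$ is
\[
\ll d\epsilon^{-2}n^2L+d^3\epsilon^{-4}L\ll d^5\epsilon^{-6}L^3.
\]

Let $z$ be exceptional with $a\ge T_1$, so that $8E\le\epsilon\sqrt{\mu a}$. From Lemma \ref{linear}, \eqref{exc}, and \eqref{flat} we get
\[
\langle N,\iota(z)\rangle>(2+\epsilon)\sqrt{\mu a}\ge(1+\delta)|N|\sqrt{2a}.
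\]
This is impossible if $g=0$. If $g\ge1$, then by Lemma \ref{vojta} no $n$ such zeros satisfy \eqref{spaced}. Lemma \ref{gap} shows that only finitely many exceptional zeros have $a$ below any given bound. Choosing successively the least value of $a$ not yet covered, we cover all values $a\ge T_1$ at exceptional zeros by fewer than $n$ intervals $[T,\Gamma T]$ with $T\ge T_1\ge E$. By Lemma \ref{gap}, each interval accounts for $\ll d\epsilon^{-2}nL$ zeros. The total is again $\ll d^5\epsilon^{-6}L^3$.
\end{proof}

Corollary \ref{cor} follows on multiplying \eqref{triangle} by $\sqrt a+\sqrt b\le2\max\{a,b\}^{1/2}$.

\begin{proof}[Proof of Theorem \ref{large}]
By Lemmas \ref{regular} and \ref{linear},
\begin{equation}\label{asymp}
\sqrt{b(z)}-\sqrt{a(z)}=\frac{\langle N,\iota(z)\rangle}{2\sqrt{a(z)}}+o(1)\qquad\text{as }a(z)\to\infty.
\end{equation}
As $|N|^2=2\hat h(N)$, we must show that $\langle N,\iota(z)\rangle/\sqrt{2a(z)}$ has upper limit $|N|$ and lower limit $-|N|$. We may assume $N\ne0$, so $g\ge1$.

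Suppose the quotient exceeds $(1+1/\ell)|N|$ at zeros of arbitrarily large height, for some $\ell\ge2$. Then we can choose $n$ of them satisfying \eqref{spaced}, which contradicts Lemma \ref{vojta}. The same holds with $-N$ in place of $N$. So both limits lie in $[-|N|,|N|]$.

For $t\in\IQ$ the bundle $\bar\xi+t\bar N$ is semipositive of degree $1$. By \eqref{flat}, its self-intersection is $-2t\mu-t^2|N|^2$ and its height function is $a-t\mu-t\langle N,\iota(\cdot)\rangle$. So (B) provides $z_t\in C(\IQbar)$ with
\[
t\langle N,\iota(z_t)\rangle\ge a(z_t)+\tfrac12t^2|N|^2-1\ge|t|\,|N|\sqrt{2a(z_t)}-1.
\]
The first inequality shows that $|\iota(z_t)|\to\infty$ as $|t|\to\infty$. Hence $a(z_t)\to\infty$, and $z_t$ is eventually a regular zero. Letting $t\to\pm\infty$ in the second inequality gives the two limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Regular zeros are covered by Lemma \ref{regular}. For the others we use Lemma \ref{singular} and $(a-b)^2\le\max\{a,b\}(a+b)$.

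For integers $q,t\ge2$ consider
\[
P=X(Y^q-t)-Y(tY^{q-1}-1).
\]
It has $p=1$, and it is irreducible because its two coefficients in $\IQbar[Y]$ have no common root. For fixed $q$ and $t\to\infty$ we have $m(P)=\log t+O(1)$. At the zero $(t,t^2)$,
\[
\frac{(a-b)^2}{a+b}=\frac{(2-1/q)^2}{2+1/q}\log t.
\]
The coefficient of $\log t$ tends to $2$ as $q\to\infty$, which proves the second assertion.
\end{proof}

\section{On the Exceptional Zeros}\label{sec:exc}

We first show that the number of exceptions must grow with $pq$ and with $1/\epsilon$. The polynomial $P=Y^q-X^p+2$ is irreducible and has $m(P)=\log2$. Let $l$ be a prime. There are $pq(l-1)$ zeros for which $\zeta=x^p$ is a primitive $l$-th root of unity. They satisfy $a=0$ and
\[
\frac b\mu=\frac{h(\zeta-2)}{\log2}=\frac{\log(2^l-1)}{(l-1)\log2}>1+\frac1{2l}.
\]
So they violate \eqref{triangle} if $l\le1/(6\epsilon)$. For $\epsilon\le1/12$, summing over these primes gives $\gg pq\,\epsilon^{-2}/\log(1/\epsilon)$ exceptions. In particular, there can be infinitely many exceptions when $\epsilon=0$.

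The factor $2$ in Corollary \ref{cor} cannot be lowered either. Let $X$ be the Weierstrass coordinate on a fixed elliptic curve and $Y(z)=X(z+z_0)$, with $z_0$ not torsion. Then $p=q=2$ and $\hat h(N)=\hat h(z_0)$. We have $a(z)=\hat h(z)+O(1)$ and $b(z)=\hat h(z+z_0)+O(1)$, uniformly in $z_0$. By (C) it follows that $\sqrt\mu=\hat h(z_0)^{1/2}+O(1)$. By Theorem \ref{large}, any $c(P)$ for which \eqref{neron} has finitely many exceptions is at least $2\hat h(z_0)^{1/2}$. This is $(2-o(1))\sqrt\mu$ as $\hat h(z_0)\to\infty$.

Finally, Theorem \ref{large} implies the Mordell Conjecture, first proved by Faltings \cite{Fal83}. Suppose a curve $C$ of genus $g\ge2$ has infinitely many $K$-rational points, and fix a non-constant function $X$ on it, of degree $q$. By the theorems of Northcott and Mordell--Weil, there is a sequence of rational points $z$ along which $a(z)\to\infty$ and $\iota(z)/\sqrt{2a(z)}$ converges in $J(K)\otimes\mathbb R$. The limit $u$ has norm $\sqrt g>1$, since $\iota^*\Theta$ has degree $g$. Choose $w\in J(K)$ with $\langle w,u\rangle>|w|$. Let $p\ge2g$ be coprime to $q$, and let $Y$ be a function with polar divisor in the class $p\xi-w$. Then $X$ and $Y$ generate the function field and $N=w/p$. Now \eqref{asymp} contradicts Theorem \ref{large}.

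\end{document}
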